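# Green functions of asymptotic Teichmüller spaces and of the diagonal in a product of Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krushkal showed that the pluricomplex Green function of a Teichmüller space is $\log\tanh d$, where $d$ is the Teichmüller distance. We prove the same formula on the asymptotic Teichmüller space $AT(X)$ of every hyperbolic Riemann surface $X$. It follows that the Kobayashi and Teichmüller metrics of $AT(X)$ coincide. We also prove a sharp theorem in which both points vary: for $Z=T(X)$ or $AT(X)$, the function $\log\tanh(d/2)$ is plurisubharmonic on $Z\times Z$ and is the Green function with poles along the diagonal.

## 1. Introduction

Let $X$ be a hyperbolic Riemann surface of arbitrary type. Let $Z$ denote its Teichmüller space $T(X)$ or its asymptotic Teichmüller space $AT(X)$, with Teichmüller distance $d=d_T$ or $d_{AT}$. Both spaces are bounded domains in complex Banach spaces (see §2). We assume that $Z$ is not a point.

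For a closed subset $N$ of a domain $\Omega$ in a Banach space, the *Green function with poles on $N$* is the supremum of all negative plurisubharmonic functions $u$ on $\Omega$ such that $u\le\log\operatorname{dist}(\cdot,N)+O(1)$ near each point of $N$. Here dist is the norm distance. We write $g_Z(\cdot,y)$ when $\Omega=Z$ and $N=\{y\}$, and $G_Z$ when $\Omega=Z\times Z$ and $N$ is the diagonal.

### Previous results

- Royden [Ro] and Gardiner [Ga] proved that $d_T$ is the Kobayashi distance of $T(X)$.
- Krushkal [Kr] strengthened this to $g_{T(X)}=\log\tanh d_T$. Miyachi [Mi2] gave another proof in finite dimensions by computing the Levi form. These results concern plurisubharmonicity in one variable, with the other fixed.
- Deng, Wang, Zhang and Zhou [DWZZ, Theorem 6.6] proved that, for closed surfaces, the infinitesimal Teichmüller metric is a negatively curved Finsler metric in the sense of plurisubharmonicity.
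- The Carathéodory distance differs from $d_T$ on all Teichmüller spaces of dimension at least two, with seven possible exceptions (Marković [Ma], Lin–Marković [LM]).
- The space $AT(X)$ was introduced by Gardiner and Sullivan [GS] for the disc and by Earle, Gardiner and Lakic [EGL1, EGL2] in general. Its Kobayashi distance is at most $d_{AT}$, and Miyachi [Mi1] proved that every invariant distance on it is complete. To my knowledge, the equality of the Kobayashi distance and $d_{AT}$ has remained open, and the Green function was unknown.

### New results

**Theorem 1.** *Let $X$ be any hyperbolic Riemann surface, and let $Z=T(X)$ or $Z=AT(X)$.*

*(a) The function $\log\tanh d(\cdot,y)$ is plurisubharmonic on $Z$, and*
$$g_Z(x,y)=\log\tanh d(x,y).$$

*(b) The function $\log\tanh(d/2)$ is plurisubharmonic on $Z\times Z$, and*
$$G_Z(x,y)=\log\tanh\frac{d(x,y)}2 .$$

Part (a) for $T(X)$ is Krushkal's theorem, which our proof recovers without using it. **Part (a) for $AT(X)$ is new. Part (b) is new for both spaces, already for closed surfaces.**

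Let $\mathcal F$ denote the infinitesimal Teichmüller metric of $Z$.

**Corollary 2.** *On $AT(X)$, the Kobayashi distance equals $d_{AT}$, and the Kobayashi–Royden and Azukawa metrics equal $\mathcal F$. In particular, biholomorphisms between asymptotic Teichmüller spaces are isometries. For both $Z=T(X)$ and $Z=AT(X)$, the function $\log\mathcal F$ is plurisubharmonic on the tangent bundle of $Z$.*

**Corollary 3.** *(i) For $c>0$, the function $\log\tanh(cd)$ is plurisubharmonic on $Z\times Z$ if and only if $c\le1/2$.*

*(ii) Let $N$ be the fixed set of a nontrivial holomorphic involution of a finite-dimensional $T(X)$, for example a component of the hyperelliptic locus in genus at least three. The Green function with poles on $N$ is $\log\tanh d_T(\cdot,N)$.*

In §3 we prove a Levi form inequality in both variables for surfaces of finite type. In §4 we pass to every $T(X)$ by Gardiner's approximation method. In §5 we show that, locally along holomorphic families, $d_{AT}$ is a limit of ordinary Teichmüller distances between holomorphic families. The theorem and its corollaries are deduced in §6.

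## 2. Preliminaries

Let $\Delta$ be the unit disc, with distance $\rho(a,b)=\operatorname{artanh}|(a-b)/(1-\bar ab)|$. Let $M(X)$ be the open unit ball of $L^\infty$ Beltrami differentials on $X$. We regard $\mu\in M(X)$ as a conformal structure and write $X^\mu$ for the resulting surface. For $\mu,\nu\in M(X)$, the pointwise distance $\rho(\mu,\nu)$ is a function on $X$.

A quasiconformal self-map $h$ of $X$ is *trivial* if some lift to the universal cover extends by the identity to the circle. Write $\mu'\sim\mu$ if $\mu'=h^*\mu$ for a trivial $h$. Then
$$d_T(\mu,\nu)=\min_{\mu'\sim\mu}\|\rho(\mu',\nu)\|_\infty,\qquad
d_{AT}(\mu,\nu)=\inf_{\mu'\sim\mu}\ \inf_{K\text{ compact}}\|\rho(\mu',\nu)\|_{L^\infty(X\setminus K)} .$$
The spaces $T(X)$ and $AT(X)$ are the metric quotients of $M(X)$ for these pseudodistances [GL, EGL2]. Let $\pi:M(X)\to Z$ be the projection. In both cases
$$\tanh d(\pi(0),y)=\inf\{\|\nu\|_\infty:\pi(\nu)=y\}.\tag{1}$$
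For $AT(X)$ this follows by setting a representative equal to zero on a compact set. At the base point,
$$\mathcal F(\pi(0),v)=\inf\{\|\mu\|_\infty:\pi'(0)\mu=v\},$$
and elsewhere $\mathcal F$ is defined by changing the base point.

Let $Q(Y)$ be the space of integrable holomorphic quadratic differentials on a hyperbolic surface $Y$, with the $L^1$ norm. We use the following standard results.

**(F1) Bers embeddings** [GL, EGL1, EMS]. The Bers map $\beta:M(X)\to\mathfrak B$ is a holomorphic map to a Banach space, with a local holomorphic section through every point of $M(X)$. It identifies $T(X)$ with a bounded domain in $\mathfrak B$. For a closed subspace $\mathfrak B_0$, the map $\beta \bmod \mathfrak B_0$ identifies $AT(X)$ with a bounded domain in $\mathfrak B/\mathfrak B_0$. Replacing the base surface $X$ by $X^\mu$ induces isometric biholomorphisms of both spaces.

**(F2) Hamilton–Krushkal condition** [GL]. If $\kappa\in M(Y)$ is nonzero and has least norm in its class, there are $\varphi_j\in Q(Y)$ of norm one with $\operatorname{Re}\int\kappa\varphi_j\to\|\kappa\|_\infty$.

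**(F3) Reich–Strebel inequality** [GL]. If $\kappa\sim0$ in $M(Y)$ and $\varphi\in Q(Y)$, then
$$\|\varphi\|\le\int_Y\frac{\bigl|1-\kappa\varphi/|\varphi|\bigr|^2}{1-|\kappa|^2}\,|\varphi| .$$

**(F4) Bergman projection** [Kra, Chapter III]. For $Y=\Delta/\Gamma$, the formula
$$P\psi(z)=\frac3\pi\int_\Delta\frac{(1-|\zeta|^2)^2}{(1-z\bar\zeta)^4}\,\psi(\zeta)\,dA(\zeta)$$
defines a bounded projection of the integrable measurable quadratic differentials on $Y$ onto $Q(Y)$.

**(F5) Distortion.** A quasiconformal homeomorphism of hyperbolic surfaces is a quasi-isometry, with constants depending only on its dilatation. A quasiconformal self-map of $\Delta$ that is the identity on the circle moves points a bounded hyperbolic distance.

**Lemma 4.** *(i) Let $f:(\mathbb C,0)\to Z$ be a holomorphic germ and let $\pi(\mu_0)=f(0)$. There is a holomorphic germ $t\mapsto\mu_t\in M(X)$ through $\mu_0$ with $\pi(\mu_t)=f(t)$.*

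*(ii) Each point of $Z$ has a neighbourhood on which $d(x,y)\le C\|x-y\|$. In particular, $d$ is continuous.*

*Proof.* For $T(X)$, use a local section of $\beta$, which is locally Lipschitz.

For $AT(X)$, first lift to $\mathfrak B$ and then use the section. In (i), lift $f(0)$ to $\beta(\mu_0)$, and lift every other Taylor coefficient of $f$ to a vector of at most twice its norm. In (ii), for $x,y$ near $\pi(\mu_0)$, choose lifts with $\|\tilde x-\beta(\mu_0)\|\le2\|x-\pi(\mu_0)\|$ and $\|\tilde y-\tilde x\|\le2\|y-x\|$. ∎

We allow subharmonic functions to be identically $-\infty$, and we use three elementary facts.

**(S1)** A continuous real function $u$ is subharmonic if, at each point and for each $\varepsilon>0$, some smooth function touches $u$ from below and has Laplacian at least $-\varepsilon$ at that point.

**(S2)** An upper semicontinuous pointwise limit of subharmonic functions that are locally uniformly bounded above is subharmonic. This follows from Fatou's lemma.

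**(S3)** If $u\le0$ is subharmonic on $\Delta$ and $u(t)\le\log|t|+O(1)$ near $0$, then $u(t)\le\log|t|$.

Sections 3–5 establish the following property of $Z$.

> **(P)** If $f_1,f_2$ are holomorphic maps from a plane domain to $Z$, then $\log\tanh\frac12d(f_1,f_2)$ is subharmonic. If $f_1$ is constant, then $\log\tanh d(f_1,f_2)$ is subharmonic.

These functions are continuous with values in $[-\infty,0)$. It therefore suffices to check (P) near points where $f_1\ne f_2$.

## 3. Surfaces of finite conformal type

For a real 1-form $\alpha$, possibly defined only up to sign, let $D_\mu(\alpha)=\int\alpha\wedge *_\mu\alpha$ be its Dirichlet integral in the structure $\mu$. The next lemma is a form of the classical length–area inequality; compare [GM].

**Lemma 5.** *Let $Y$ have finite conformal type, and let $0\neq\varphi\in Q(Y)$ have natural coordinates $\xi+i\eta$. For $\mu,\nu\in M(Y)$,*
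$$\|\varphi\|^2\le e^{2d_T(\mu,\nu)}D_\mu(d\xi)\,D_\nu(d\eta).$$

*Proof.* The integral $D_\mu(d\xi)$ is the right side of (F3) with $\mu$ in place of $\kappa$. The same formula with $\nu$ and $-\varphi$ gives $D_\nu(d\eta)$. So both sides are continuous in $\varphi$. By the density of Jenkins–Strebel differentials ([DH], [St, §25]), we may assume that almost every horizontal trajectory is closed.

A closed horizontal trajectory minimizes $\int|d\xi|$ in its free homotopy class [St, §24]. Choose a trivial $h$ with $\rho(h^*\mu,\nu)\le d_T(\mu,\nu)$. Apply the minimizing property to the images under $h$ of almost all trajectories, and integrate over the cylinders. This gives
$$\|\varphi\|\le\int|h^*d\xi\wedge d\eta|\le D_\nu(h^*d\xi)^{1/2}D_\nu(d\eta)^{1/2}.$$
Finally,
$$D_\nu(h^*d\xi)\le e^{2d_T(\mu,\nu)}D_{h^*\mu}(h^*d\xi)=e^{2d_T(\mu,\nu)}D_\mu(d\xi).\qquad∎$$

**Proposition 6.** *Let $X$ have finite conformal type. Let $f_1,f_2:(\mathbb C,0)\to T(X)$ be holomorphic germs with $r=d_T(f_1(0),f_2(0))>0$. There are $\gamma_1,\gamma_2\in\mathbb C$, with $\gamma_j=0$ if $f_j$ is constant, having the following property. For every $\varepsilon>0$ there is a smooth function $\delta(t)\le d_T(f_1(t),f_2(t))$ near $0$ with*
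$$\delta(0)=r,\qquad \delta_t(0)=\gamma_1+\gamma_2,$$
$$\delta_{t\bar t}(0)\ge\coth r\,|\gamma_1+\gamma_2|^2+\tanh r\,|\gamma_1-\gamma_2|^2-\varepsilon.\tag{2}$$

*Proof.* We apply Lemma 5 to a varying flat structure. The use of odd forms on the double cover follows Hubbard–Masur [HM] and Miyachi [Mi2].

**Step 1: coordinates.** Put $\lambda=e^{-r}$, and take as base surface the midpoint $Y$ of the Teichmüller geodesic from $f_1(0)$ to $f_2(0)$. By Teichmüller's theorem there is $q\in Q(Y)$ of norm one, with natural coordinates $\xi+i\eta$, such that $f_j(0)$ is represented by the structure with holomorphic coordinate $z_j$, where
$$z_1=x_1+iy_1=\xi+i\lambda\eta,\qquad z_2=x_2+iy_2=\eta-i\lambda\xi .$$
Integrals of functions below are taken over $Y$ against the probability measure $d\xi\,d\eta$.

By Lemma 4, $f_j(t)$ is represented by a structure $\mu_{j,t}$ whose $(1,0)$-forms are spanned by
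$$dx_j+i(1+u_j)\,dy_j,\qquad u_j=tU_j+O(t^2).$$
Here $u_j$ is a holomorphic function of $t$ with values in $L^\infty(Y)$. We take $u_j=0$ if $f_j$ is constant. Set
$$c_j=\int U_j,\qquad\gamma_j=-c_j/4 .$$

Let $\hat Y$ be the compact, possibly disconnected, double cover on which $\sqrt q$ is single-valued. Let $\Sigma\subset\hat Y$ be the finite set lying over the zeros of $q$ and the punctures. The coordinate $z_j$ makes $\hat Y$ into a compact Riemann surface $\hat Y_j$, on which $dz_j$ is a holomorphic form. The forms that are odd under the covering involution are the forms $A\,dx_j+B\,dy_j$ with $A,B$ functions on $Y$. A wedge product of two odd forms descends to $Y$, and we integrate it there.

Let $\mathcal C_0$ be the space of smooth, closed, odd, complex 1-forms vanishing near $\Sigma$, and let $\mathcal C$ be its $L^2$ closure. Neither space depends on $j$.

Every smooth closed odd form on $\hat Y_j$ lies in $\mathcal C$. Indeed, near $p\in\Sigma$ write it as $dv$ with $v(p)=0$, and cut off $v$ at scale $s$. This changes the form by a uniformly bounded amount on a set of area $O(s^2)$. Take odd parts and let $s\to0$.

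Thus $\mathcal C$ contains $dx_j$, $dy_j$, the odd antiholomorphic forms on $\hat Y_j$, and $dv$ for each odd $v\in W^{1,2}(\hat Y_j)$. By Stokes' theorem and continuity, for such $v$,
$$\int dv\wedge\bar\theta=0\qquad(\theta\in\mathcal C).\tag{3}$$

**Step 2: lower barriers.** Take $\theta_j=A_j\,dx_j+B_j\,dy_j\in\mathcal C_0$ and put
$$\alpha_j=dx_j+\operatorname{Re}(t\theta_j),\qquad a_j=\operatorname{Re}(tA_j),\qquad b_j=\operatorname{Re}(tB_j).$$
For small $t$, the closed forms $\alpha_1,\alpha_2$ satisfy $\alpha_1\wedge\alpha_2>0$ off $\Sigma$, and they equal $d\xi,d\eta$ near $\Sigma$. The local primitives of $\alpha_1+i\alpha_2$ therefore define a conformal structure on $Y$, quasiconformally equivalent to the original one. For this structure, $(\alpha_1+i\alpha_2)^2$ is an integrable holomorphic quadratic differential. Lemma 5 gives
$$d_T(f_1(t),f_2(t))\ge\delta(t):=\log I-\tfrac12\log D_1-\tfrac12\log D_2,$$
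where
$$I=\int\alpha_1\wedge\alpha_2=\int\bigl[(1+a_1)(1+a_2)+\lambda^2b_1b_2\bigr]$$
and
$$D_j=D_{\mu_{j,t}}(\alpha_j)=\lambda\int\Bigl[(1+a_j)^2(1+\operatorname{Re}u_j)+\frac{((1+a_j)\operatorname{Im}u_j+b_j)^2}{1+\operatorname{Re}u_j}\Bigr].$$
For the last formula, note that $a\,dx+b\,dy$ has energy density $|a\tau-b|^2(\operatorname{Im}\tau)^{-1}dx\,dy$ in the structure $dx+\tau\,dy$.

The function $\delta$ is smooth and $\delta(0)=r$. We have
$$\frac{D_j}{\lambda}=1+\int(2a_j+\operatorname{Re}u_j)+\int\bigl[a_j^2+2a_j\operatorname{Re}u_j+(b_j+\operatorname{Im}u_j)^2\bigr]+O(|t|^3).$$
It follows that $\delta_t(0)=-(c_1+c_2)/4=\gamma_1+\gamma_2$. Using $2\partial_t\partial_{\bar t}[\operatorname{Re}(tA)\operatorname{Re}(tB)]=\operatorname{Re}(A\bar B)$, we also obtain $-4\delta_{t\bar t}(0)=W(\theta_1,\theta_2)$, where
$$W=\sum_{j=1}^2\Bigl(J(A_j,B_j,U_j)-\frac12\Bigl|\int(2A_j+U_j)\Bigr|^2\Bigr)-2\operatorname{Re}\int(A_1\bar A_2+\lambda^2B_1\bar B_2)+\Bigl|\int(A_1+A_2)\Bigr|^2$$
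and
$$\begin{aligned}J(A,B,U)&=\int\bigl[|A|^2+2\operatorname{Re}(A\bar U)+|B-iU|^2\bigr]\\&=\int|A+iB+U|^2-2\int\operatorname{Im}(A\bar B).\end{aligned}\tag{4}$$
The expression $W$ is continuous in $(\theta_1,\theta_2)$ for the $L^2$ norm. It therefore suffices to find $\theta_1,\theta_2\in\mathcal C$ with
$$W\le-\tfrac14\bigl(\coth r\,|c_1+c_2|^2+\tanh r\,|c_1-c_2|^2\bigr).\tag{5}$$

Write $U_j=c_j+U_j^\circ$. We shall take $\theta_j=ip_j\,dy_j+\theta_j^\circ$, where $p_j\in\mathbb C$ and $\theta_j^\circ=A_j^\circ dx_j+B_j^\circ dy_j$ has coefficients of mean zero. Then $W=W_0+W^\circ$, with
$$W_0=|p_1-c_1|^2+|p_2-c_2|^2-2\lambda^2\operatorname{Re}(p_1\bar p_2)-\tfrac12(|c_1|^2+|c_2|^2),$$
$$W^\circ=\sum_jJ(A_j^\circ,B_j^\circ,U_j^\circ)-2\operatorname{Re}\int\theta_1^\circ\wedge\overline{\theta_2^\circ}.$$

**Step 3: the constant part.** Put $c_\pm=(c_1\pm c_2)/\sqrt2$ and $p_\pm=(p_1\pm p_2)/\sqrt2$. Then
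$$W_0=\sum_\pm\bigl(|p_\pm-c_\pm|^2\mp\lambda^2|p_\pm|^2-\tfrac12|c_\pm|^2\bigr).$$
The choice $p_\pm=c_\pm/(1\mp\lambda^2)$ gives
$$W_0=-\frac12\,\frac{1+\lambda^2}{1-\lambda^2}|c_+|^2-\frac12\,\frac{1-\lambda^2}{1+\lambda^2}|c_-|^2 ,$$
which is the right side of (5).

**Step 4: the part of mean zero.** It remains to arrange $W^\circ\le0$. The Hodge decomposition on $\hat Y_j$ gives
$$U_j^\circ\,d\bar z_j=2\bar\partial v_j+H_j\,d\bar z_j,$$
where $v_j\in W^{1,2}(\hat Y_j)$ is odd and $H_j\,d\bar z_j$ is odd and antiholomorphic. By (3) with $\theta=dx_j,dy_j$, the coefficients of $dv_j$ have mean zero. Hence so does $H_j$. For $e_j\in\{0,1\}$, set
$$\theta_j^\circ=-dv_j-e_jH_j\,d\bar z_j\in\mathcal C.$$
Then $A_j^\circ+iB_j^\circ+U_j^\circ=(1-2e_j)H_j$.

For $\theta=A\,dx_j+B\,dy_j$ we have $\theta\wedge\bar\theta=2i\lambda\operatorname{Im}(A\bar B)\,d\xi\wedge d\eta$. By (3), the exact part of $\theta_j^\circ$ does not contribute to the integral of this form. Therefore
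$$\int\operatorname{Im}\bigl(A_j^\circ\overline{B_j^\circ}\bigr)=e_j\int|H_j|^2 ,$$
and (4) gives
$$J(A_j^\circ,B_j^\circ,U_j^\circ)=(1-2e_j)\int|H_j|^2 .$$

Choose $e_j=1$ for an index at which $\int|H_j|^2$ is largest, and $e_j=0$ for the other index. One of the two forms $\theta_j^\circ$ is then exact, so the cross term in $W^\circ$ vanishes by (3). Hence
$$W^\circ=-\Bigl|\int|H_1|^2-\int|H_2|^2\Bigr|\le0 .$$
This proves (5). ∎

**Proof of (P) in finite type.** The increasing function $\Phi(r)=\log\tanh(r/2)$ satisfies $\Phi''=-\coth r\cdot\Phi'$. By (2),
$$(\Phi\circ\delta)_{t\bar t}(0)\ge-\varepsilon\,\Phi'(r).$$
If $f_1$ is constant, (2) reads $\delta_{t\bar t}(0)\ge2\coth(2r)|\delta_t(0)|^2-\varepsilon$. The same conclusion then holds for $\Phi(r)=\log\tanh r$, which satisfies $\Phi''=-2\coth(2r)\,\Phi'$. In both cases (S1) applies. ∎

## 4. Arbitrary Teichmüller spaces

Let $X=\mathbb H/\Gamma$ not have finite conformal type. We use the approximation method of [Ga].

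Exhaust $\Gamma$ by increasing finitely generated subgroups $\Gamma_n$. Each has infinite covolume, so its limit set is a proper subset of $\hat{\mathbb R}$. Choose a dense sequence of distinct points $s_1,s_2,\ldots$ in $\hat{\mathbb R}$. Let $R_n$ be the union of the limit set of $\Gamma_n$ and the $\Gamma_n$-orbits of $s_1,\dots,s_{n+3}$. Then $\Omega_n=\hat{\mathbb C}\setminus R_n$ is a domain, and $X_n=\Omega_n/\Gamma_n$ is a hyperbolic surface of finite conformal type.

Lift $\mu\in M(X)$ to $\mathbb H$ and extend it by zero to the sphere. This defines a holomorphic map $\mu\mapsto\mu^{(n)}$ from $M(X)$ to $M(X_n)$. Let $d_n(\mu,\nu)$ be the distance between $\mu^{(n)}$ and $\nu^{(n)}$ in $T(X_n)$.

**Lemma 7.** *For all $\mu,\nu\in M(X)$, $d_n(\mu,\nu)\to d_T(\mu,\nu)$.*

*Proof.* Lift a trivial map of $X$ to $\mathbb H$, and extend the lift by the identity to the sphere. Sliding along hyperbolic geodesics of $\mathbb H$ gives an equivariant homotopy to the identity, which is continuous up to $\hat{\mathbb R}$ by (F5). So the extension induces a trivial map of $X_n$. Hence $d_n\le d_T$.

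Conversely, choose a trivial map of $X_n$ realizing $d_n(\mu,\nu)$. By (F5), it has a lift $h_n$ to $\Omega_n$ that commutes with $\Gamma_n$ and moves points a bounded hyperbolic distance. Thus $h_n$ extends by the identity on $R_n$ to a homeomorphism of the sphere. The extension is quasiconformal because a circle is removable. It satisfies $\rho(h_n^*\mu,\nu)\le d_n(\mu,\nu)$ almost everywhere.

The maps $h_n$ have uniformly bounded dilatation and fix $s_1,s_2,s_3$. Pass to a subsequence along which $d_n(\mu,\nu)$ tends to its lower limit $d_*$ and $h_n$ converges to a quasiconformal map $h$. The map $h$ commutes with $\Gamma$ and fixes $\hat{\mathbb R}$ pointwise. It therefore induces a trivial map of $X$.

Let $w^\mu,w^\nu$ solve the Beltrami equations on the sphere. The maps $w^\mu\circ h_n\circ(w^\nu)^{-1}$ are $e^{2d_n}$-quasiconformal, so their limit is $e^{2d_*}$-quasiconformal. Thus $\rho(h^*\mu,\nu)\le d_*$, and $d_T(\mu,\nu)\le d_*$. ∎

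**Proof of (P) for $T(X)$.** Lift $f_1,f_2$ locally to $M(X)$, using a constant lift if $f_1$ is constant. Apply §3 in each $T(X_n)$, and pass to the limit by Lemma 7 and (S2). ∎

## 5. Asymptotic Teichmüller spaces

The distance $d_{AT}$ is an infimum of Teichmüller distances over fibres, and an infimum of subharmonic functions need not be subharmonic. We shall show that, on a suitable open set of representatives, this infimum is approached by one fixed sequence of *linear* cutoff operators.

Let $\alpha\in M(X)$, and let $\varphi\in Q(X^\alpha)$ have norm one. For $\sigma\in M(X)$, let $\sigma_\alpha$ be the Beltrami coefficient of the structure $\sigma$ relative to $X^\alpha$. Define a function on $X$ by
$$E(\sigma)=\frac{\bigl|1-\sigma_\alpha\varphi/|\varphi|\bigr|^2}{1-|\sigma_\alpha|^2}.$$
At almost every point, $\sigma\mapsto\sigma_\alpha$ is an automorphism of the disc, so $1/E$ is a positive multiple of a Poisson kernel. In a local coordinate of $X$ we therefore have
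$$E(\sigma)=c\,\frac{|1-\omega\sigma|^2}{1-|\sigma|^2},\tag{6}$$
where $c>0$ and $|\omega|=1$ depend on the point but not on $\sigma$. Harnack's inequality gives
$$E(\sigma)\ge e^{-2\rho(\sigma,\sigma')}E(\sigma').\tag{7}$$

**Lemma 8 (weighted Reich–Strebel inequality).** *Suppose that $\alpha'\sim\alpha$ and $\|\alpha\|_\infty,\|\alpha'\|_\infty\le k_0<1$. Let $w:X\to[0,1]$ be $L$-Lipschitz for the hyperbolic metric of $X$. Then*
$$\int wE(\alpha')\,|\varphi|\ge\int w\,|\varphi|-CL,$$
*where $C$ depends only on $k_0$.*

*Proof.* Put $Y=X^\alpha$ and $\kappa=\alpha'_\alpha$, so that $\kappa\sim0$ on $Y$. For an integrable measurable quadratic differential $\psi$ on $Y$, set
$$\Lambda(\psi)=2\int_Y\frac{|\kappa|^2|\psi|-\operatorname{Re}(\kappa\psi)}{1-|\kappa|^2}.$$
This functional is Lipschitz for the $L^1$ norm, with constant depending only on $k_0$. It is nonnegative on $Q(Y)$ by (F3), and
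$$\Lambda(w\varphi)=\int w\,(E(\alpha')-1)\,|\varphi| .$$
It thus suffices to prove $\|P(w\varphi)-w\varphi\|_1\le C(k_0)L$.

Lift to the universal cover $\Delta$ of $Y$. By (F5),
$$|w(z)-w(\zeta)|\le C_1L\,(1+\rho(z,\zeta)),\qquad C_1=C_1(k_0).$$
Since $P\varphi=\varphi$, formula (F4) gives
$$(1-|z|^2)^2\,|P(w\varphi)-w\varphi|(z)\le\frac{3C_1L}\pi\int_\Delta\frac{1+\rho(z,\zeta)}{\cosh^4\rho(z,\zeta)}\,|\varphi(\zeta)|\,dA(\zeta).$$
Integrate over $z$ in a fundamental domain, against $(1-|z|^2)^{-2}dA(z)$. By invariance under the deck group, we may instead let $\zeta$ range over the fundamental domain and $z$ over $\Delta$. In polar coordinates about $\zeta$ this gives
$$\|P(w\varphi)-w\varphi\|_1\le3C_1L\int_0^\infty\frac{(1+s)\sinh2s}{\cosh^4s}\,ds .$$
The last integral is finite. ∎

Fix $p_0\in X$ and, using the hyperbolic distance of $X$, define
$$\chi_n(p)=\min\Bigl\{1,\ \max\Bigl\{0,\ \frac{\operatorname{dist}_X(p,p_0)}n-1\Bigr\}\Bigr\}.$$
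This function is $1/n$-Lipschitz, vanishes on the ball of radius $n$ about $p_0$, and equals $1$ outside a compact set.

**Proposition 9.** *Suppose that $\mu,\nu\in M(X)$ satisfy*
$$d_{AT}(\mu,\nu)\ge\operatorname{artanh}\|\mu\|_\infty+\operatorname{artanh}\bigl(\|\nu\|_\infty^2\bigr).\tag{8}$$
*Then $d_T(\mu,\chi_n\nu)\to d_{AT}(\mu,\nu)$.*

*Proof.* Put $r=d_{AT}(\mu,\nu)$ and $r_n=d_T(\mu,\chi_n\nu)$. Since $\chi_n\nu=\nu$ outside a compact set, $r_n\ge r$.

Fix $\varepsilon>0$. Choose $\mu'\sim\mu$ and a compact set $K$ with $\rho(\mu',\nu)\le r+\varepsilon$ off $K$. Set
$$k=\|\nu\|_\infty,\qquad m=\frac{1-\|\mu\|_\infty}{1+\|\mu\|_\infty},\qquad \ell=e^{-2(r+\varepsilon)} .$$
Take $n$ so large that $\chi_n=0$ on $K$. We shall prove
$$e^{-2r_n}\ge\ell-C/n,\tag{9}$$
with $C$ independent of $n$. Letting $n\to\infty$ and then $\varepsilon\to0$ will finish the proof. We may assume $r_n>0$.

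Choose $\alpha\sim\mu$ with $\|\rho(\alpha,\chi_n\nu)\|_\infty=r_n$. Then
$$\rho(0,\alpha)\le r_n+\operatorname{artanh}k\le\operatorname{artanh}\|\mu\|_\infty+2\operatorname{artanh}k .$$
So $\|\alpha\|_\infty$ is bounded away from $1$, independently of $n$. Let $\varphi\in Q(X^\alpha)$ have norm one, and form $E$ as above.

**A pointwise inequality.** Expanding (6) shows that, for $0\le s\le1$,
$$E(s\nu)=\frac{(1-s)(1-s|\nu|^2)}{1-s^2|\nu|^2}\,E(0)+\frac{s(1-|\nu|^2)}{1-s^2|\nu|^2}\,E(\nu).$$
Both coefficients are nonincreasing in $|\nu|$. They are therefore at least
$$w_0(s)=\frac{(1-s)(1-sk^2)}{1-s^2k^2}\qquad\text{and}\qquad w_1(s)=\frac{s(1-k^2)}{1-s^2k^2},$$
respectively. By (7), $E(0)\ge mE(\mu)$ on $X$ and $E(\nu)\ge\ell E(\mu')$ off $K$. Since $w_1(\chi_n)=0$ on $K$, we obtain, almost everywhere on $X$,
$$E(\chi_n\nu)\ge m\,w_0(\chi_n)E(\mu)+\ell\,w_1(\chi_n)E(\mu').\tag{10}$$
Hypothesis (8) gives $m(1-k^2)/(1+k^2)\ge\ell$. Hence
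$$m\,w_0(s)+\ell\,w_1(s)-\ell=\frac{1-s}{1-s^2k^2}\bigl[m(1-sk^2)-\ell(1+sk^2)\bigr]\ge0 .\tag{11}$$

**Integration.** The weights $w_i(\chi_n)$ take values in $[0,1]$ and have Lipschitz constants $O(1/n)$. Both $\mu$ and $\mu'$ are equivalent to $\alpha$. Integrate (10), apply Lemma 8 to each term, and use (11). This gives
$$\int E(\chi_n\nu)\,|\varphi|\ge\ell-C/n,\tag{12}$$
where $C$ is independent of $n$ and $\varphi$.

**Choice of $\varphi$.** Since $d_T(\alpha,\chi_n\nu)=r_n$, the coefficient $\kappa=(\chi_n\nu)_\alpha$ has least norm in its class on $X^\alpha$. That norm is $k_*=\tanh r_n$. For the differentials $\varphi_j$ given by (F2),
$$\int\Bigl|\kappa\frac{\varphi_j}{|\varphi_j|}-k_*\Bigr|^2|\varphi_j|\le2k_*\Bigl(k_*-\operatorname{Re}\int\kappa\varphi_j\Bigr)\longrightarrow0 .$$
The function $\zeta\mapsto|1-\zeta|^2/(1-|\zeta|^2)$ is Lipschitz on $|\zeta|\le k_*$. So, with $\varphi=\varphi_j$, the left side of (12) tends to $(1-k_*)/(1+k_*)=e^{-2r_n}$. This proves (9). ∎

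**Proof of (P) for $AT(X)$.** We work near a parameter, say $t=0$, at which $r=d_{AT}(f_1(0),f_2(0))>0$. Change the base surface so that $f_1(0)=\pi(0)$. Since $\tanh r<\sqrt{\tanh r}$, formula (1) gives a representative $\nu_0$ of $f_2(0)$ with $\|\nu_0\|_\infty^2<\tanh r$.

By Lemma 4, lift $f_1,f_2$ to holomorphic germs $\mu_t,\nu_t$ through $0$ and $\nu_0$. Take $\mu_t\equiv0$ if $f_1$ is constant. Inequality (8) is strict at $t=0$, so by continuity it holds on a disc about $0$. On that disc, Proposition 9 gives
$$d_{AT}(f_1(t),f_2(t))=\lim_{n\to\infty}d_T(\mu_t,\chi_n\nu_t).$$
Each map $t\mapsto\chi_n\nu_t$ is holomorphic. Property (P) for $T(X)$ and (S2) now give (P) for $AT(X)$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** By (P), the two functions in the theorem are plurisubharmonic. They are negative, and Lemma 4(ii) gives the required logarithmic poles. Hence
$$g_Z\ge\log\tanh d,\qquad G_Z\ge\log\tanh(d/2).$$

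For the reverse inequalities, fix $x,y\in Z$ and $R>d(x,y)$. Take $y$ as base point. By (1), $x=\pi(\nu)$ with $\|\nu\|_\infty\le\tanh R$. The holomorphic disc
$$\psi(t)=\pi\bigl(t\nu/\tanh R\bigr),\qquad t\in\Delta,\tag{13}$$
satisfies $\psi(0)=y$ and $\psi(\tanh R)=x$. If $u$ is a competitor for $g_Z(\cdot,y)$, then (S3) applied to $u\circ\psi$ gives $u(x)\le\log\tanh R$.

Now put $s=\tanh(R/2)$. Since $\rho(-s,s)=R$, we can reparametrize $\psi$ by an automorphism of $\Delta$ so that $\psi(s)=x$ and $\psi(-s)=y$. The disc $t\mapsto(\psi(t),\psi(-t))$ meets the diagonal at $t=0$. For any competitor $u$ for $G_Z$, (S3) therefore gives $u(x,y)\le\log\tanh(R/2)$.

Let $R$ decrease to $d(x,y)$. ∎

**Proof of Corollary 2.** For any holomorphic $\psi:\Delta\to Z$, Theorem 1(a) and (S3) give
$$\tanh d(\psi(0),\psi(t))\le|t|.\tag{14}$$
Precomposing with automorphisms of $\Delta$ gives $d(\psi(a),\psi(b))\le\rho(a,b)$. Thus $d$ is at most the Kobayashi distance. The discs (13) give the reverse inequality.

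Let $\mathcal K$ be the Kobayashi–Royden metric, and take $x=\pi(0)$ as base point. The discs $t\mapsto\pi(t\mu/\|\mu\|_\infty)$ show that $\mathcal K\le\mathcal F$.

Let $\psi:\Delta\to Z$ be holomorphic with $\psi(0)=x$ and $\psi'(0)=v$. By (1), for small $t\neq0$ we can choose $\nu_t$ with $\pi(\nu_t)=\psi(t)$ and
$$\|\nu_t\|_\infty\le\tanh d(x,\psi(t))+|t|^2 .$$
Then $\nu_t=O(|t|)$, so $tv=\pi'(0)\nu_t+O(|t|^2)$. The map $\pi'(0)$ is surjective by (F1), so $\mathcal F(x,\cdot)\le C\|\cdot\|$ by the open mapping theorem. Therefore
$$|t|\,\mathcal F(x,v)\le\tanh d(x,\psi(t))+O(|t|^2).$$
By Lemma 4(ii), $d(x,\psi(t))=d(x,x+tv)+O(|t|^2)$. Together with (14) and homogeneity, this gives, for every $v$,
$$\mathcal F(x,v)\le\liminf_{t\to0}\frac{d(x,x+tv)}{|t|}\le\limsup_{t\to0}\frac{d(x,x+tv)}{|t|}\le\mathcal K(x,v).$$
So all four quantities are equal. By Theorem 1(a), they also equal the Azukawa metric $\limsup_{t\to0}e^{g_Z(x+tv,x)}/|t|$.

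Finally,
$$\log\mathcal F(x,v)=\lim_{n\to\infty}\log\Bigl(2n\tanh\frac{d(x,x+v/n)}2\Bigr).$$
Near any given $(x,v)$ and for large $n$, the functions on the right are plurisubharmonic by Theorem 1(b) and uniformly bounded above by Lemma 4(ii). The Kobayashi–Royden metric $\mathcal K=\mathcal F$ of a domain is upper semicontinuous. Applying (S2) on complex lines shows that $\log\mathcal F$ is plurisubharmonic. ∎

**Proof of Corollary 3.** (i) The derivative of $\log\tanh(cr)$ with respect to $\log\tanh(r/2)$ is $2c\sinh r/\sinh(2cr)$. For $c\le1/2$ it is positive and nondecreasing in $r$. So $\log\tanh(cd)$ is an increasing convex function of $G_Z$, and is plurisubharmonic.

For $c>1/2$, the function $\log\tanh(cd)$ is negative, has logarithmic poles along the diagonal, and exceeds $G_Z$ off the diagonal. By the definition of $G_Z$, it cannot be plurisubharmonic.

(ii) The involution $\iota$ is an isometry, since $d_T$ is the Kobayashi distance. For $x\notin N$ it reverses the unique geodesic from $x$ to $\iota x$, so the midpoint lies in $N$. Also $d_T(x,\iota x)\le2d_T(x,y)$ for every $y\in N$. Hence $d_T(x,N)=\frac12d_T(x,\iota x)$, and
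$$\log\tanh d_T(x,N)=G_{T(X)}(x,\iota x).$$
This function is negative and plurisubharmonic, and by Lemma 4(ii) it has logarithmic poles on $N$. It is therefore a competitor. Conversely, every competitor is at most $g_{T(X)}(\cdot,y)=\log\tanh d_T(\cdot,y)$ for each $y\in N$. Take the infimum over $y$. ∎
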